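\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
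\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title{Zeta functions and \'etale cohomology of non-commutative rings with small centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define \'etale cohomology with compact supports for crossed products of
module-finite algebras by finitely generated virtually nilpotent groups $G$,
and prove a trace formula for it. This gives a cohomological expression of the
Hasse zeta function of $\F_q[G]$, as expected by Fukaya and Kato. We also prove
that every quotient ring of $\F_q[G]$ has a rational zeta function, and we
compute the zeta function of $\Z[G]$ in terms of Dirichlet $L$-functions.
Conversely, a finitely generated residually finite group is virtually nilpotent
as soon as the zeta function of its integral group ring converges somewhere.
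\end{abstract}

\section*{Contents}

\noindent \S\ref{s0}. Introduction

\noindent \S\ref{s1}. Simple modules and crossed products

\noindent \S\ref{s2}. A mass formula

\noindent \S\ref{s3}. Crossed products over finite fields

\noindent \S\ref{s4}. \'Etale cohomology with compact supports

\noindent \S\ref{s5}. Group rings

\noindent \S\ref{s6}. Quotients of group rings

\noindent \S\ref{s7}. Convergence, relation to polynomial growth

\setcounter{section}{-1}
\section{Introduction}\label{s0}

\begin{para}
Let $A$ be a finitely generated ring, possibly non-commutative. If $\m$ is a
maximal two-sided ideal of finite index, then $A/\m$ is a matrix algebra over a
finite field $k(\m)$. Fukaya \cite{Fu} defined the Hasse zeta function
$$\zeta_A(s)=\prod_{\m}\bigl(1-|k(\m)|^{-s}\bigr)^{-1}.$$
The size of the matrices does not enter. If $A$ is not finite over its center,
infinitely many moduli spaces of simple modules can contribute to this product,
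and neither convergence nor rationality follows from the theory of schemes.

Kato \cite{Ka} developed \'etale cohomology for non-commutative schemes which are
finite over their centers. In the Appendix to that paper, Fukaya and Kato express
zeta functions by cohomology with compact supports, under a further condition
(H$_3$) (\cite{Ka}, 9.23). They end with a problem beyond this setting
(\cite{Ka}, 9.25). Let $G$ be a finitely generated virtually nilpotent group.
Then $\zeta_{\F_q[G]}(s)$ converges for $\mathrm{Re}(s)\gg0$ by Fukaya
\cite{Fu2}. Can it be expressed by an \'etale cohomology with compact supports?
The question is left open there even for the Heisenberg group.

We construct such a cohomology for all these groups. We also prove that, among
finitely generated residually finite groups, they are the only ones for which
$\zeta_{\Z[G]}(s)$ converges.
\end{para}

\begin{para}
Let $R$ be a finitely generated commutative ring. We say that an $R$-algebra $A$
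with a grading $A=\bigoplus_{g\in G}A_g$ satisfies ({\bf N}) if $G$ is a finitely
generated virtually nilpotent group, each $A_g$ contains a unit, and $A_1$ is a
finitely generated $R$-module. Examples are module-finite algebras ($G=1$), group
rings and twisted group rings of virtually nilpotent groups, and quantum tori
with variable parameters. There are four main results.

\medskip
(1) The trace formula.

For $A$ satisfying ({\bf N}) with $R$ over a finite field $k=\F_q$, and for a
constructible $\Ql$-sheaf $\cF$ on $\Spec(R)$, we define finite-dimensional
spaces $H^m_c(A_{\bar k},\cF)$ in \ref{defH}.

{\bf Theorem} (Theorem \ref{Lthm}). With $\varphi_q^{-1}$ the geometric
Frobenius, we have
$$L(A,\cF,s)=\prod_m\det\bigl(1-\varphi_q^{-1}q^{-s}\mid
H^m_c(A_{\bar k},\cF)\bigr)^{(-1)^{m-1}}.$$
For $\cF=\Ql$ the left side is $\zeta_A(s)$, and $H^m_c$ is mixed of weights
$\le m$.

\medskip
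(2) Group rings over $\Z$.

{\bf Theorem} (Theorem \ref{grp}). Let $G$ be finitely generated and virtually
nilpotent, of Hirsch length $h$. Then $\zeta_{\Z[G]}(s)$ is an explicit finite
product of integral powers of shifted Dirichlet $L$-functions. It is meromorphic
on $\C$, and its Euler product has abscissa of convergence $h+1$.

The formula is exact at every prime, including those dividing the orders of
torsion elements.

\medskip
(3) Quotient rings.

{\bf Theorem} (Theorem \ref{quot}). If an $\F_q$-algebra $A$ is generated by a
finitely generated virtually nilpotent group of units, then $\zeta_A(s)$ is a
rational function of $q^{-s}$ whose zeros and poles lie on lines
$\mathrm{Re}(s)\in\frac12\Z$.

\medskip
(4) The converse theorem.

{\bf Theorem} (Theorem \ref{conv}). Let $G$ be a finitely generated residually
finite group. Then $\zeta_{\Z[G]}(s)$ converges for $\mathrm{Re}(s)\gg0$ if and
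only if $G$ is virtually nilpotent.

By Gromov's theorem \cite{Gr}, convergence is thus equivalent to polynomial
growth. It follows from (2) and (4) that for \emph{every} finitely generated
group $G$, the product $\zeta_{\Z[G]}(s)$ either has no half-plane of convergence
or continues meromorphically to $\C$.
\end{para}

\begin{para}
We explain the method and its relation to earlier work.

For a finite group $Q$, the classical theorems of Brauer and Berman--Witt show
that the number of absolutely simple $\F_q[Q]$-modules is $|Q|^{-1}$ times the
number of solutions of $xgx^{-1}=g^q$. The same quantity is the mass of tame
local Galois representations (cf.\ Kedlaya \cite{Ke}). The key to (1)--(3) is
Theorem \ref{mass}, which determines the limit distribution of these solutions in
the finite quotients of a virtually nilpotent group. The limit is concentrated on
torsion elements $g$, and its density is the number of points of a torus.

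The decomposition over cyclic subgroups in Section \ref{s3} is a form of Artin's
induction theorem, as used in equivariant $K$-theory by Vistoli \cite{Vi}. For a
virtually abelian group, our cohomology has the shape of that of the extended
quotient of Baum and Connes \cite{BC}; for the difference in general, see
\ref{Heis}. Lemma \ref{control} is a version of the control theorems of Zalesskii
and Roseblade (see \cite{Rs}). Corob Cook, Kionke and Vannacci \cite{CKV} study a
different zeta function, in which representations are weighted by their
dimensions, and prove that its Euler factors are rational for virtually abelian
groups. We quote \cite{Fu} and \cite{Fu2} as they are reported in \cite{Ka}. We
claim no novelty for the value of the zeta function of a torsion-free nilpotent
group, nor for the idea of relating convergence to growth.

The plan of the proof of (4) is modelled on the theorem of Lubotzky, Mann and
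Segal \cite{LMS} on polynomial subgroup growth. Proposition \ref{chief} is close
to Seager's work \cite{Se} on solvable linear groups with few orbits. The use of
groups of finite rank in \ref{pronil} has a precedent in the work of
Jaikin-Zapirain and Tent \cite{JT} on real characters.
\end{para}

\begin{para}
Our cohomology groups are constructed from the grading of $A$. We do not obtain
them from a site attached to $\Spec(A)$ alone, and only the alternating sums of
the Frobenius traces are proved to be independent of the grading. The
coefficients come from a central subring. For the rings in (3) we obtain a trace
formula, but no canonical individual cohomology groups. The proof of (4) uses the
classification of finite simple groups.
\end{para}

Rings have an identity element. For a commutative ring $R$, the image of $R$ in
an $R$-algebra is central. We write $C_G(\ )$ and $N_G(\ )$ for centralizers and
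normalizers.

\section{Simple modules and crossed products}\label{s1}

\begin{para}\label{adef}
Let $A$ be a finitely generated algebra over $k=\F_q$. Let $a(A)\le\infty$ be the
number of isomorphism classes of finite-dimensional absolutely simple
$A$-modules. It is the number of $\m$ with $k(\m)=k$. It is also the number of
classes of finite-dimensional simple $A\otimes_k\bar k$-modules which are fixed
by the Frobenius twist $\sigma$, that is, by extension of scalars along
$\bar k\to\bar k,\ \lambda\mapsto\lambda^q$.

For a finitely generated ring $A$, the finite-dimensional absolutely simple
$A\otimes_\Z\F_q$-modules correspond to the pairs consisting of an ideal $\m$ and
an embedding $k(\m)\to\F_q$. Hence
\begin{equation}\label{logz}
\log\zeta_A(s)=\sum_p\sum_{j\ge1}a(A\otimes_\Z\F_{p^j})\,\frac{p^{-js}}{j}.
\end{equation}
Convergence of $\zeta_A(s)$ means absolute convergence of this series. For an
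$R$-algebra $A$ and a homomorphism $y:R\to\F_q$, we put $A_y=A\otimes_{R,y}\F_q$.
\end{para}

\begin{para}
A \emph{crossed product} over $R$ is an $R$-algebra $A=\bigoplus_{g\in G}A_g$
graded by a group $G$, such that each $A_g$ contains a unit $u_g$. For a subgroup
$H$, put $A_H=\bigoplus_{h\in H}A_h$. Conjugation by $u_x$ is an isomorphism
$A_H\to A_{xHx^{-1}}$. Up to inner automorphisms it does not depend on the choice
of $u_x$.
\end{para}

\begin{para}\label{vn}
Let $G$ be a finitely generated virtually nilpotent group. We use the following
standard facts (\cite{Ro}, \cite{Sg}). The group $G$ is residually finite, its
subgroups are finitely generated, and it has finitely many conjugacy classes of
elements of finite order. It has a torsion-free nilpotent normal subgroup $N$ of
finite index. In the upper central series $1=N_0\subset N_1\subset\cdots$ of $N$,
all $N/N_i$ are torsion-free. Put
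$$L=\bigoplus_iN_i/N_{i-1},\qquad V=L\otimes\Q .$$
Conjugation makes $V$ a representation of the finite group $G/N$, of dimension
the Hirsch length $h$ of $G$. If $N'\subset N$ has finite index, its upper
central series is $(N'\cap N_i)_i$. So the representation $V$ of $G$ does not
depend on $N$.
\end{para}

\begin{para}
Let $Y=xH$ be a coset of a subgroup $H$ in some group. Let $f:Y\to\C$ be
invariant under right multiplication by a subgroup $H'$ of finite index in $H$.
We denote by $\Av_{y\in Y}f(y)$ the average of $f$ on the finite set $Y/H'$. It
is independent of $H'$. It can be computed in two stages, first over the cosets
of a normal subgroup of $H$ and then over the quotient. An average over the empty
set is defined to be $0$.
\end{para}

\section{A mass formula}\label{s2}

In this section $q$ is a fixed prime power.

\begin{para}
For a group $G$ and $g\in G$, put
$$Y_g=\{x\in G\mid xgx^{-1}=g^q\},\qquad Y(G)=\{(g,x)\mid x\in Y_g\}.$$
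The set $Y_g$ is empty or a coset $xC_G(g)$. Call a function $f$ on $G\times G$
\emph{invariant} if it is unchanged by simultaneous conjugation. If $G$ is finite
and $f$ is invariant, then
\begin{equation}\label{finmass}
\frac1{|G|}\sum_{(g,x)\in Y(G)}f(g,x)=\sum_{[g]}\ \Av_{x\in Y_g}f(g,x),
\end{equation}
where $[g]$ ranges over the conjugacy classes.
\end{para}

\begin{lem}\label{tors}
Let $G$ be as in \ref{vn} and let $(g,x)\in Y(G)$. Then $g$ has finite order
prime to $q$, and $x$ normalizes $\langle g\rangle$. With $d=\dim V^g$, we have
$$(q-1)^d\le\det(q-x\mid V^g)\le(q+1)^d.$$
\end{lem}

\begin{proof}
If $g$ had infinite order, a power of $g$ would lie in some
$N_i\smallsetminus N_{i-1}$. It would give an eigenvector of $x$ in $V$ with
eigenvalue $q$, although $x$ has finite order on $V$. So $g$ has finite order,
and this order is prime to $q$ because $g^q$ has the same order. The inequalities
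hold because the eigenvalues of $x$ on $V^g$ are roots of unity, and the non-real
ones occur in conjugate pairs.
\end{proof}

\begin{thm}\label{mass}
Let $G$ be finitely generated and virtually nilpotent, and let $K_0$ be a normal
subgroup of finite index. Let $f:G\times G\to\C$ be an invariant function which
factors through $(G/K_0)^2$. Then there is a normal subgroup $K\subset K_0$ of
finite index in $G$ such that
$$\frac1{|G/K|}\sum_{(g,x)\in Y(G/K)}f(g,x)
=\sum_{[g]}\ \Av_{x\in Y_g}f(g,x)\det(q-x\mid V^g).$$
On the right, $[g]$ ranges over the conjugacy classes of elements of finite order
in $G$, and $Y_g\subset G$.
\end{thm}

Denote the right side by $I_G(f)$. The proof is by induction on the nilpotency
class of $N$, and will be completed in \ref{massend}. If $N=1$, we take $K=1$ and
use \eqref{finmass}. Assume $N\ne1$. Put $Z=N_1$, written additively, and
$\bar G=G/Z$. Then $V=Z_\Q\oplus\bar V$, where $Z_\Q=Z\otimes\Q$ and $\bar V$ is
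the representation attached to $\bar G$.

\begin{para}\label{lin}
We first linearize the problem of lifting an element $(\bar g,\bar x)$ of
$Y(\bar G)$. Choose lifts $g,x\in G$ and put $z=xgx^{-1}g^{-q}\in Z$. For
$a,b\in Z$, direct multiplication gives
$$(bx)(ag)(bx)^{-1}(ag)^{-q}=z+\partial(a,b),$$
$$\partial(a,b)=\bigl(x-(1+g+\dots+g^{q-1})\bigr)a+(1-g^q)b.$$
By \ref{tors} we have $\langle\bar g^q\rangle=\langle\bar g\rangle$, so
$(1-g^q)Z=(1-g)Z$. Put $Z_g=Z/(1-g)Z$. Then $\Coker(\partial)$ is the cokernel of
$$x-q:Z_g\longrightarrow Z_g .$$
Let $\kappa$ be the kernel of this map. The map is bijective on
$Z_g\otimes\Q\cong Z_\Q^g$. So $\kappa$ and $\Coker(\partial)$ are finite, and
\begin{equation}\label{herb}
|\Coker(\partial)|=|\kappa|\cdot\det(q-x\mid Z_\Q^g).
\end{equation}
The map $\partial$ depends only on the images of $g$ and $x$ in $G/N$. We can
therefore fix an integer $e\ge1$ which kills $\Coker(\partial)$ for all
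$(\bar g,\bar x)\in Y(\bar G)$.

Two lifts $ag$ and $a'g$ are conjugate under $Z$ if and only if $a=a'$ in $Z_g$.
Let $\Gamma(\bar g)$ be the set of $Z$-conjugacy classes of lifts of $\bar g$ of
finite order. It is finite, because $g^n=(ag)^n=1$ implies $na=0$ in $Z_g$.
\end{para}

\begin{para}\label{push}
Choose $n_0\geq 1$ with $n_0Z\subset K_0$, and put $n=en_0$. Since $G/nZ$ is
residually finite, there is a normal subgroup $K_1\subset K_0$ of finite index in
$G$ with $K_1\cap Z=nZ$. Define an invariant function on $(G/K_1Z)^2$, and hence
on $\bar G^2$, by
$$\bar f(\bar g,\bar x)=\frac1{|Z/nZ|}\sum f(g,x),$$
where the sum is over the elements of $Y(G/K_1)$ above $(\bar g,\bar x)$.

By induction, the theorem holds for $(\bar G,\bar f)$ with a subgroup
$K_2/Z\subset K_1Z/Z$. Put $K=K_1\cap K_2$. Then $G/K$ is the fiber product of
$G/K_1$ and $G/K_2$ over $G/K_1Z$, and $|G/K|=|Z/nZ|\,|G/K_2|$. Hence
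$$\frac1{|G/K|}\sum_{Y(G/K)}f=\frac1{|G/K_2|}\sum_{Y(G/K_2)}\bar f
=I_{\bar G}(\bar f).$$
It remains to prove that $I_{\bar G}(\bar f)=I_G(f)$.
\end{para}

\begin{lem}\label{fiber}
For $(\bar g,\bar x)\in Y(\bar G)$, we have
$$\bar f(\bar g,\bar x)=\det(q-\bar x\mid Z_\Q^{\bar g})
\sum_{g'\in\Gamma(\bar g)}\ \Av_{x'\in Y_{g'},\ x'\mapsto\bar x}f(g',x').$$
\end{lem}

\begin{proof}
Use the notation of \ref{lin}. Let $\Sigma\subset Z^2$ and
$\Sigma_n\subset(Z/nZ)^2$ be the sets of solutions of $z+\partial(a,b)=0$. The
sum defining $\bar f(\bar g,\bar x)$ is the sum of $f(ag,bx)$ over $\Sigma_n$.

Suppose $z+\partial(a,b)=nw$ with $w\in Z$. Write $ew=\partial(a',b')$. Then
$(a,b)-n_0(a',b')$ belongs to $\Sigma$. Thus $\Sigma$ and $\Sigma_n$ have the
same image in $(Z/n_0Z)^2$. If they are empty, both sides of the lemma vanish.
Otherwise both are cosets of subgroups, so $f(ag,bx)$ has the same average on
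them. Moreover $|\Sigma_n|=|Z/nZ|\,|\Coker(\partial)|$, because $n$ kills
$\Coker(\partial)$. Therefore
$$\bar f(\bar g,\bar x)=|\Coker(\partial)|\Av_{(a,b)\in\Sigma}f(ag,bx).$$

We may choose $g,x$ with $z=0$, so that $\Sigma=\Ker(\partial)$. The homomorphism
$\Sigma\to Z_g$, $(a,b)\mapsto a$, has image $\kappa$. The elements of $\kappa$
correspond to the $Z$-conjugacy classes of lifts $g'$ for which $Y_{g'}$ contains
a lift of $\bar x$. Such $g'$ have finite order by \ref{tors}. Since $f$ is
invariant, its average on the fiber of $\Sigma\to\kappa$ belonging to $g'$ is the
average displayed in the lemma. Now apply \eqref{herb}.
\end{proof}

\begin{para}\label{massend}
We complete the proof of \ref{mass}. Fix $\bar g$ of finite order. We show that
the term of $[\bar g]$ in $I_{\bar G}(\bar f)$ is the sum of the terms of
$I_G(f)$ for the classes above $[\bar g]$. If $Y_{\bar g}$ is empty, all these
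terms vanish, so assume it is not.

The group $C_{\bar G}(\bar g)$ acts on the finite set $\Gamma(\bar g)$. Its
orbits correspond to the conjugacy classes of elements of finite order in $G$
above $[\bar g]$. The stabilizer of the class of $g$ is the image of $C_G(g)$;
let $i(g)$ be its index. The image of $Y_g$ in $Y_{\bar g}$ is empty or is one
coset of this stabilizer. Multiply the formula of \ref{fiber} by
$\det(q-\bar x\mid\bar V^{\bar g})$ and average over $\bar x\in Y_{\bar g}$. The
result is
$$\sum_{g\in\Gamma(\bar g)}\frac1{i(g)}\Av_{x\in Y_g}f(g,x)\det(q-x\mid V^g).$$
The orbit of $g$ has $i(g)$ elements, and they contribute equally. This proves
\ref{mass}.
\end{para}

\section{Crossed products over finite fields}\label{s3}

In this section $k=\F_q$ has characteristic $p$, and $A=\bigoplus_{g\in G}A_g$
satisfies ({\bf N}) over $k$. Thus $B=A_1$ is a finite ring.

\begin{para}\label{green}
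For a finite subgroup $H$ of $G$, let $M(H)$ be the complexified Grothendieck
group of finite-dimensional $A_H\otimes_k\bar k$-modules. The simple modules form
a basis of it. Let $\Lambda(H)$ be the corresponding ring for the group algebra
$\bar k[H]$. Fix an embedding $\bar k^\times\to\C^\times$. Brauer characters then
identify $\Lambda(H)$ with the ring of class functions on the elements of $H$ of
order prime to $p$.

If $E$ is a $\bar k[H]$-module and $W$ is an $A_H\otimes\bar k$-module, let
$a\in A_h$ act on $E\otimes W$ by $h\otimes a$. This makes $M(H)$ a
$\Lambda(H)$-module. For $H'\subset H$, the ring $A_H$ is free over $A_{H'}$ on
units representing the cosets. So we have restriction and induction maps. They
satisfy the Mackey formula and the identities
$$\Res(\lambda v)=\Res(\lambda)\Res(v),$$
$$\Ind(\lambda\Res v)=\Ind(\lambda)v,\qquad
\Ind(\Res(\lambda)v)=\lambda\Ind(v),$$
by the same isomorphisms as for group algebras.

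Conjugation by $u_x$ gives a map $x:M(H)\to M(xHx^{-1})$, which is the identity
for $x\in H$. The twist $\sigma$ of \ref{adef} acts on $M(H)$. It commutes with
restriction and with the maps $x$, and $\sigma(\lambda v)=\sigma(\lambda)\sigma(v)$,
where $(\sigma\lambda)(h)=\lambda(h^q)$.
\end{para}

\begin{para}
Let $g\in G$ have finite order prime to $p$, and put $C=\langle g\rangle$. Let
$1_g\in\Lambda(C)$ be the characteristic function of $\{g\}$. If $x\in Y_g$, then
$x$ maps $1_gM(C)$ to $1_{g^q}M(C)$, and $\sigma$ maps the latter space back to
the former. Put
$$t(g,x)=\Tr\bigl(\sigma x\mid 1_gM(C)\bigr).$$
This is an invariant function on $Y(G)$.
\end{para}

\begin{thm}\label{count}
The number $a(A)$ is finite, and
$$a(A)=\sum_{[g]}\ \Av_{x\in Y_g}t(g,x)\det(q-x\mid V^g),$$
where $[g]$ ranges over the conjugacy classes of elements of finite order in $G$.
\end{thm}

The proof is given in \ref{countpf}. We first treat finite groups.

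\begin{lem}\label{fincount}
If $G$ is finite, then $a(A)=|G|^{-1}\sum_{(g,x)\in Y(G)}t(g,x)$.
\end{lem}

\begin{proof}
We have $a(A)=\Tr(\sigma\mid M(G))$. Write $M(G)=\bigoplus 1_{[g]}M(G)$, the sum
being over the classes of order prime to $p$. The operator $\sigma$ maps the
summand of $[g^q]$ to that of $[g]$. So only the classes with $Y_g\ne\emptyset$
contribute to the trace.

For $C=\langle g\rangle$, consider the maps
$$r:1_{[g]}M(G)\to1_gM(C),\quad v\mapsto1_g\Res(v),\qquad
\Ind:1_gM(C)\to1_{[g]}M(G).$$
Since $\Ind(1_g)=[C_G(g):C]\,1_{[g]}$, the composite $\Ind\circ\, r$ is
multiplication by $[C_G(g):C]$. Now apply the Mackey formula to $r\circ\Ind$.
Terms induced from proper subgroups of $C$ are killed by $1_g$. The term of an
element $y\in N_G(C)$ is killed by $1_g$ unless $ygy^{-1}=g$. Hence
$r\circ\Ind=\sum_{y\in C_G(g)/C}y$. It follows that $r$ is an isomorphism onto
the $C_G(g)$-invariants of $1_gM(C)$.

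For $x\in Y_g$, we have
$\sigma x\,r(v)=\sigma(1_{g^q}\Res v)=r(\sigma v)$. As $Y_g$ is a coset of
$C_G(g)$, the trace of $\sigma$ on $1_{[g]}M(G)$ equals $\Av_{x\in Y_g}t(g,x)$.
Now use \eqref{finmass}.
\end{proof}

\begin{para}\label{countpf}
We prove \ref{count}. We may assume $A\ne0$. The group $\tilde G$ of homogeneous
units of $A$ is an extension of $G$ by the finite group $B^\times$. So it is
finitely generated and virtually nilpotent. Choose a torsion-free normal subgroup
$\tilde K_0$ of finite index in $\tilde G$ which centralizes $B$. It maps
isomorphically onto a normal subgroup $K_0$ of $G$.

For a normal subgroup $K\subset K_0$ of finite index in $G$, let $\tilde K$ be
its inverse image in $\tilde K_0$, and put $A^K=A/(\tilde K-1)A$. This is a
crossed product graded by $G/K$, with identity component $B$. Every finite
$A$-module is a module over some $A^K$. Therefore $a(A)$ is the increasing limit
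of the numbers $a(A^K)$. Let $t^K$ be the function $t$ for $A^K$. Let $f$ be
$t^{K_0}$, extended by zero to $(G/K_0)^2$.

\medskip
{\bf Claim.} We have $t^K=f$ on $Y(G/K)$, and $t=f$ on $Y(G)$.
\medskip

Let $(g,x)\in Y(G/K)$ have image $(g_0,x_0)$ in $Y(G/K_0)$. Put
$C=\langle g\rangle$, $C_0=\langle g_0\rangle$ and $C'=\Ker(C\to C_0)$. Through
the isomorphism $\tilde K_0/\tilde K\cong K_0/K$, we regard $C'$ as a group of
units of $A^K_C$. It commutes with $B$ and with $u_g$, so it is central. Its
order is prime to $p$. Thus $M(C)$ decomposes according to the characters of
$C'$, and the part for the trivial character is $M(C_0)$. Multiplication by
$\chi\in C^\vee=\Hom(C,\bar k^\times)$ carries this part onto the part for
$\chi|_{C'}$. So the representation $M(C)$ of $C^\vee$ is induced from the
representation $M(C_0)$ of $C_0^\vee$.

Now $1_g$ is the projector for the character $\chi\mapsto\chi(g)$ of $C^\vee$.
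Consequently, multiplication by $1_g$ is an isomorphism
$1_{g_0}M(C_0)\to1_gM(C)$. It intertwines $\sigma x_0$ and $\sigma x$, because
$\sigma x(1_g)=1_g$. This proves the first assertion of the Claim. For the
second, a finite subgroup $C$ of $G$ meets $K_0$ trivially. So
$A_C\to A^{K_0}_{C_0}$ is an isomorphism, and it is compatible with conjugation.

By the Claim and \ref{fincount}, we have $a(A^K)=|G/K|^{-1}\sum_{Y(G/K)}f$. By
\ref{mass}, which we may apply with any smaller normal subgroup of finite index
in place of $K_0$, this equals $I_G(f)$ for a cofinal family of $K$. Hence
$a(A)=I_G(f)$. This proves \ref{count}.
\end{para}

For a finite cyclic subgroup $C$ of order prime to $p$, put
$P(C)=\bigoplus_g1_gM(C)$, where $g$ ranges over the generators of $C$.

\begin{cor}\label{cyc}
We have
$$a(A)=\sum_C\ \Av_{x\in N_G(C)}\Tr(\sigma x\mid P(C))\det(q-x\mid V^C),$$
where $C$ ranges over the conjugacy classes of finite cyclic subgroups of order
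prime to $p$.
\end{cor}

\begin{proof}
The operator $\sigma x$ permutes the summands of $P(C)$. So its trace is the sum
of the $t(g,x)$ over the generators $g$ with $x\in Y_g$. Put
$i=[N_G(C):C_G(C)]$. A non-empty $Y_g$ is one of the $i$ cosets of $C_G(C)$ in
$N_G(C)$, and each generator of $C$ has exactly $i$ conjugates in $C$. So the
formula is a regrouping of \ref{count}.
\end{proof}

\section{\'Etale cohomology with compact supports}\label{s4}

In this section $R$ is a finitely generated commutative ring in which a prime
$\ell$ is invertible, and $S=\Spec(R)$. We fix an isomorphism $\Ql\cong\C$. For
$y\in S(\F_q)$, let $\bar y$ be a geometric point above $y$, and let $\varphi_y$
be the arithmetic Frobenius. We use Grothendieck's trace formula (\cite{SGA},
Rapport). We also use Deligne's theorem that $R^ig_!$ sends mixed sheaves of
weights $\le w$ to mixed sheaves of weights $\le w+i$ (\cite{De}, 3.3.1).

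\begin{para}
Let $B$ be an $R$-algebra which is finitely generated as an $R$-module. Let
$\cK(B)$ be the \'etale sheaf on $S$ associated to
$$\Spec(R')\longmapsto K_0(B\otimes_RR'),$$
where $K_0$ is the Grothendieck group of finitely generated projective modules.
\end{para}

\begin{lem}\label{K0}
(1) The stalk of $\cK(B)$ at an algebraically closed field $\Omega$ is the free
abelian group on the simple $B\otimes_R\Omega$-modules. The formation of $\cK(B)$
commutes with base change.

(2) There is a finite stratification of $S$ such that $\cK(B)$ becomes constant
of finite rank on a finite \'etale covering of each stratum.
\end{lem}

\begin{proof}
(1) The stalk is $K_0(B\otimes R^{sh})$, where $R^{sh}$ is the strict
henselization. Let $\kappa$ be its residue field. Idempotents lift in finite
algebras over henselian local rings, so the stalk is $K_0(B\otimes\kappa)$. The
simple quotients of $B\otimes\kappa$ are matrix algebras over purely inseparable
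extensions $E$ of $\kappa$, and $E\otimes_\kappa\Omega$ is local. Hence extension
of scalars to $\Omega$ is a bijection on indecomposable projective modules.
Finally, we match each indecomposable projective module with its simple quotient.
The base change map is then an isomorphism on stalks.

(2) By (1) and Noetherian induction, we may assume that $R$ is a domain, and we
may shrink $S$. Over the algebraic closure of the fraction field, $B$ has a
nilpotent ideal whose quotient is a product of $r$ matrix algebras. After
shrinking, the same holds over a finite covering $S'\to S$ which is a universal
homeomorphism followed by a finite \'etale covering. On $S'$ the sheaf is $\Z^r$.
The assertion follows from the topological invariance of the \'etale site.
\end{proof}

Thus the sheaves $\cK(B)/\ell^n$ define a constructible $\Ql$-sheaf
$\cK(B)_\ell$. Frobenius acts on its stalks by permutations, so it is pointwise
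pure of weight $0$.

\begin{para}\label{PC}
Let $A=\bigoplus_{g\in G}A_g$ satisfy ({\bf N}) over $R$. Let $C\subset G$ be
cyclic of finite order $n$. We attach to $C$ a sheaf and a torus.

The algebra $A_C$ is finite over $R$, and $N_G(C)$ acts on $\cK(A_C)$ by
conjugation. On each stalk it permutes a basis of bounded size. Since $N_G(C)$ is
finitely generated, it acts through a finite quotient.

Over $S[1/n]$, the finite \'etale group scheme $C^\vee=\Hom(C,\Gm)$ acts on
$A_C$, a character $\chi$ acting on $A_c$ by $\chi(c)$. For a prime $r\mid n$,
let $e_r$ be the operator on $\cK(A_C)_\ell$ which averages over the subgroup of
order $r$ of $C^\vee$. Define $\cP_C$ to be the image of the projector
$\prod_{r\mid n}(1-e_r)$, extended by zero from $S[1/n]$ to $S$. It is stable
under $N_G(C)$.

With $L$ as in \ref{vn}, let
$$\pi_C:T_C=\Spec(R[L^C])\longrightarrow S$$
be the split torus with character group $L^C$, and put $d_C=\dim V^C$. The group
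$N_G(C)$ acts on $T_C$ through a finite quotient. By Kummer theory and Poincar\'e
duality,
\begin{equation}\label{torus}
R^{2d_C-i}\pi_{C!}\Ql\cong\textstyle\bigwedge^i(V^C)^*\otimes\Ql(i-d_C).
\end{equation}
In particular, these sheaves do not depend on the choice of $N$.
\end{para}

\begin{para}\label{defH}
We define constructible sheaves on $S$ by
$$\cH^m(A)=\bigoplus_C\bigl(\cP_C\otimes R^m\pi_{C!}\Ql\bigr)^{N_G(C)},$$
where $C$ ranges over the conjugacy classes of finite cyclic subgroups of $G$.
They play the role of $R^mf_!\Ql$ for $f:\Spec(A)\to S$. Their formation commutes
with base change. They vanish unless $0\le m\le2h$. By \eqref{torus}, $\cH^m(A)$
is mixed of weights $\le m$.

Assume that $R$ is an algebra over a finite field $k$, and let $\cF$ be a
constructible $\Ql$-sheaf on $S$. We define
$$H^m_c(A_{\bar k},\cF)=\bigoplus_C
H^m_c\bigl(T_C\otimes_k\bar k,\ \pi_C^*(\cP_C\otimes\cF)\bigr)^{N_G(C)}.$$
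These spaces are finite-dimensional. By the K\"unneth formula,
\begin{equation}\label{kun}
H^m_c(A_{\bar k},\cF)=\bigoplus_{i+j=m}
H^i_c\bigl(S\otimes_k\bar k,\ \cH^j(A)\otimes\cF\bigr).
\end{equation}

If $G=1$ and $A$ is an Azumaya algebra over $R$, then $\cK(A)=\Z$, and we recover
$H^m_c(S\otimes_k\bar k,\cF)$. For $G=1$ the definition applies to every
module-finite algebra, with no condition such as (H$_3$).
\end{para}

\begin{thm}\label{trace}
Let $A$ satisfy ({\bf N}) over $R$. For every finite field $\F_q$ and every
$y\in S(\F_q)$, we have
$$a(A_y)=\sum_m(-1)^m\Tr\bigl(\varphi_y^{-1}\mid\cH^m(A)_{\bar y}\bigr).$$
\end{thm}

\begin{proof}
By base change we may assume $R=\F_q$. If the characteristic divides $|C|$, then
$\cP_C=0$. Otherwise \ref{K0} identifies the stalk of $\cK(A_C)_\ell$ with
$M(C)$, and $\varphi_y$ with $\sigma$. The stalk of $\cP_C$ is the sum of the
eigenspaces for the faithful characters of $C^\vee$, which is $P(C)$. By
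\eqref{torus}, the contribution of $C$ to the right side is
$$\Av_{x\in N_G(C)}\Tr(\sigma^{-1}x\mid P(C))\det(q-x\mid(V^C)^*).$$
The operators $\sigma$ and $x$ on $P(C)$ commute, have finite order, and preserve
a $\Q$-structure. Hence $\sigma^{-1}x$ has the same trace as its inverse
$\sigma x^{-1}$. Also $\det(q-x\mid(V^C)^*)=\det(q-x^{-1}\mid V^C)$. Replacing
$x$ by $x^{-1}$, we obtain the term of $C$ in \ref{cyc}.
\end{proof}

\begin{para}\label{Ldef}
Let $R$ be over $k=\F_q$, and let $\cF$ be a constructible $\Ql$-sheaf on $S$.
Each maximal ideal $\m$ of finite index in $A$ gives a point $y\in S(k(\m))$. As
in \cite{Ka}, 9.8, put
$$L(A,\cF,s)=\prod_\m\det\bigl(1-\varphi_y^{-1}|k(\m)|^{-s}\mid
\cF_{\bar y}\bigr)^{-1}.$$
By \ref{count}, only finitely many $\m$ have a given field $k(\m)$. So this is a
well-defined power series in $u=q^{-s}$.
\end{para}

\begin{thm}\label{Lthm}
In the situation of \ref{Ldef}, with $A$ satisfying ({\bf N}), we have
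$$L(A,\cF,s)=\prod_m\det\bigl(1-\varphi_q^{-1}u\mid
H^m_c(A_{\bar k},\cF)\bigr)^{(-1)^{m-1}}.$$
If $\cF$ is mixed of weights $\le w$, then $H^m_c(A_{\bar k},\cF)$ is mixed of
weights $\le m+w$.
\end{thm}

\begin{proof}
As in \eqref{logz}, we have
$$\log L(A,\cF,s)=\sum_{j\ge1}\frac{u^j}{j}\sum_{y}
a(A_y)\Tr(\varphi_y^{-1}\mid\cF_{\bar y}),$$
where $y$ ranges over the $\F_{q^j}$-points of the $k$-scheme $S$. Insert
\ref{trace}, apply Grothendieck's trace formula to the sheaves
$\cH^m(A)\otimes\cF$, and use \eqref{kun}. The assertion on weights follows from
\eqref{kun} and Deligne's theorem.
\end{proof}

\section{Group rings}\label{s5}

\begin{para}
Let $G$ be finitely generated and virtually nilpotent. For a finite cyclic
subgroup $C$, conjugation gives a homomorphism
$\epsilon_C:N_G(C)\to(\Z/|C|\Z)^\times$. Let $\chi$ be a Dirichlet character
modulo $|C|$, primitive or not. Put $L(s,\chi)=\sum_{n\ge1}\chi(n)n^{-s}$, where
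$\chi(n)=0$ if $n$ is not prime to $|C|$. Let $m(C,\chi,i)$ be the multiplicity
of $\chi\circ\epsilon_C$ in the representation $\bigwedge^iV^C\otimes\C$ of
$N_G(C)$.
\end{para}

\begin{thm}\label{grp}
(1) For every prime power $q$,
$$a(\F_q[G])=\sum_{[g]}\ \Av_{x\in Y_g}\det(q-x\mid V^g),$$
where $[g]$ ranges over the conjugacy classes of elements of finite order.

(2) The eigenvalues of $\varphi_q^{-1}$ on $H^m_c(\bar\F_q[G],\Ql)$ are of the
form $\xi q^i$, with $\xi$ a root of unity and $0\le i\le h$.

(3) With $C$ ranging over the conjugacy classes of finite cyclic subgroups,
$$\zeta_{\Z[G]}(s)=\prod_C\ \prod_{\chi\bmod|C|}\ \prod_{i=0}^{d_C}
L(s-d_C+i,\chi)^{(-1)^im(C,\chi,i)}.$$
The abscissa of convergence is $h+1$.
\end{thm}

\begin{proof}
For a group algebra we have $M(C)=\Lambda(C)$. So $1_gM(C)$ is spanned by $1_g$,
and $t(g,x)=1$. Thus (1) is \ref{count}. Assertion (2) follows from
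\eqref{torus}.

The space $P(C)$ has the basis $(1_g)$ indexed by the generators of $C$. The
operator $\sigma x$ fixes all these vectors if $\epsilon_C(x)\equiv q$, and fixes
none of them otherwise. So its trace is
$\sum_\chi\chi(q)\overline{\chi(\epsilon_C(x))}$. Expanding the determinant in
\ref{cyc}, we obtain
$$a(\F_q[G])=\sum_C\sum_\chi\sum_i(-1)^im(C,\chi,i)\,\chi(q)\,q^{d_C-i}.$$
Here all $C$ may be included, since $\chi(q)=0$ when $q$ is not prime to $|C|$.
Now \eqref{logz} gives the product formula. By (1) and \ref{tors},
\begin{equation}\label{bounds}
(q-1)^h\le a(\F_q[G])\le\nu\,(q+1)^h,
\end{equation}
where $\nu$ is the number of conjugacy classes of elements of finite order. This
gives the abscissa.
\end{proof}

\begin{para}
{\bf Example.} Let $G$ be the infinite dihedral group and let $q$ be odd. The
trivial subgroup contributes the invariants of $H^*_c(\Gm)$ under inversion,
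namely $\Ql(-1)$ in degree $2$. Each of the two classes of reflections
contributes $\Ql$ in degree $0$. These are the groups found by a different method
in \cite{Ka}, 9.24. Over $\Z$ we obtain
$\zeta_{\Z[G]}(s)=\zeta(s-1)\zeta(s)^2(1-2^{-s})^2$.
\end{para}

\begin{para}\label{Heis}
{\bf Example.} If $G$ is torsion-free nilpotent, only $C=1$ occurs, and
$H^*_c(\bar\F_q[G],\Ql)$ is the compactly supported cohomology of $\Gm^h$. For
the Heisenberg group, the non-zero groups are
$$H^3_c=\Ql,\quad H^4_c=\Ql(-1)^3,\quad H^5_c=\Ql(-2)^3,\quad H^6_c=\Ql(-3).$$
So \ref{Lthm} reads
$$\zeta_{\F_q[G]}(s)=\frac{(1-q^{-s})(1-q^{2-s})^3}{(1-q^{1-s})^3(1-q^{3-s})}.$$
This is the function of \cite{Ka}, 9.25 (where $q^{s-i}$ is printed for
$q^{i-s}$). The same groups are obtained if $\F_q[G]$ is regarded as a crossed
product of its center by $\Z^2$.

There is no cancellation in this fraction, so any cohomology expressing it has
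total dimension at least $8$. The group cohomology $H^*(G,\Q)$ has dimension $6$.
Thus the tori $T_C$ cannot be replaced by the classifying spaces of centralizers
which occur in \cite{BC}.
\end{para}

\begin{para}
{\bf Example.} Let $\alpha,\beta$ be the standard generators of the Heisenberg
group, and put $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$. Let $G$ be the
semi-direct product with an involution $w$ inverting $\alpha$ and $\beta$. Since
$(\alpha^a\beta^b\gamma^cw)^2=\gamma^{ab+2c}$, there are three classes of
involutions, and each fixes the line of $\gamma$ in $V$. Hence $a(\F_q[G])$ is
$(q-1)(q^2+4)$ for odd $q$, and $(q-1)(q^2+1)$ for even $q$. We obtain
$$\zeta_{\Z[G]}(s)=\frac{\zeta(s-3)\,\zeta(s-1)^4}{\zeta(s-2)\,\zeta(s)^4}
\left(\frac{1-2^{1-s}}{1-2^{-s}}\right)^3.$$
\end{para}

\section{Quotients of group rings}\label{s6}

We now treat arbitrary closed subschemes of $\Spec(R[G])$. Let $R$, $S$ and
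$\ell$ be as in Section \ref{s4}.

\begin{thm}\label{quot}
Let $G$ be finitely generated and virtually nilpotent, and let $A$ be any
quotient ring of $R[G]$.

(1) There are mixed $\Ql$-sheaves $\cH^+$ and $\cH^-$ on $S$ such that
$$a(A_y)=\Tr(\varphi_y^{-1}\mid\cH^+_{\bar y})
-\Tr(\varphi_y^{-1}\mid\cH^-_{\bar y})$$
for all points $y$ of $S$ with values in finite fields.

(2) If $R$ is over $\F_q$, then $\zeta_A(s)$ is a rational function of $q^{-s}$,
and its zeros and poles have real parts in $\frac12\Z$.
\end{thm}

Assertion (2) follows from (1) as in the proof of \ref{Lthm}. The proof of (1)
will be completed in \ref{quotend}.

\begin{para}\label{T}
Say that an $R$-algebra $A$ satisfies ({\bf T}) if the conclusion of (1) holds
for it. Each of the following conditions implies ({\bf T}) for $A$.

(i) $A$ satisfies ({\bf T}) over a finitely generated commutative $R$-algebra
$R'$.

(ii) $A[1/f]$ and $A/fA$ satisfy ({\bf T}) for some central element $f$.

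(iii) $A/I$, $A/J$ and $A/(I+J)$ satisfy ({\bf T}) for some ideals with $IJ=0$.

(iv) $A$ is a matrix algebra over an algebra satisfying ({\bf T}).

In case (i), $a(A_y)$ is the sum of the $a(A_{y'})$ over the rational points $y'$
of the fiber of $\Spec(R')\to S$. So we take direct images with compact supports,
and use the theorems of Grothendieck and Deligne. In cases (ii) and (iii) we add
and subtract the counts. Case (iv) is Morita invariance.
\end{para}

\begin{para}\label{red}
Choose $N$ as in \ref{vn}. We argue by lexicographic induction on $(h,[G:N])$,
for all $R$ at once. If $h=0$, then $A$ is finite over $R$, and \ref{trace}
applies with the trivial grading. Assume $h>0$. The ring $R[G]$ is Noetherian, so
we may assume that $A\neq0$ and that all proper quotients of $A$ satisfy
({\bf T}). By (iii), we may assume that $A$ is a prime ring.

Put $Z=N_1$. The kernel of $Z\to A^\times$ is normal in $G$. If it is
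non-trivial, dividing by it lowers $h$. So we assume that $Z\to A^\times$ is
injective.

Let $R_1$ be the image of $R[Z]$ in $A$. The finite group $G/N$ acts on it. Let
$R_0$ be the ring of invariants. Then $R_0$ is finitely generated, and $R_1$ is
finite over $R_0$. Since $R_0$ is central in the prime ring $A$, it is a domain,
and $A$ is torsion-free over it. The ring $R_1$ is reduced, because its
nilradical generates a nilpotent ideal of $A$. Let $F_0$ be the fraction field of
$R_0$. Then $F=R_1\otimes_{R_0}F_0$ is a product of fields. Since $F^G=F_0$, the
group $G$ permutes the primitive idempotents $e_1,\dots,e_m$ of $F$ transitively.

Suppose $m>1$. Choose $0\ne f\in R_0$ such that all $e_i$ lie in $R_1[1/f]$. Then
$A[1/f]\cong M_m(e_1A[1/f]e_1)$. Let $H$ be the stabilizer of $e_1$, so that
$N\subset H\ne G$. As $e_1ge_1=0$ for $g\notin H$, the ring $e_1A[1/f]e_1$ is a
quotient of $R_0[1/f][H]$. By induction and (iv), (i), (ii), the algebra $A$
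satisfies ({\bf T}).

So we assume that $F$ is a field. Put $\Delta=C_G(N)$, and let $B$ be the image
of $R[\Delta]$ in $A$. We have $\Delta\cap N=Z$, so $\Delta/Z$ is finite and $B$
is finite over $R_0$.
\end{para}

\begin{lem}\label{control}
In this situation, $A=\bigoplus_{t\in G/\Delta}Bt$.
\end{lem}

\begin{proof}
Let $A'$ be the quotient of $R[G]$ by the ideal generated by the kernel of
$R[\Delta]\to B$. Then $A'=\bigoplus_{t\in G/\Delta}Bt$. We must show that
$J=\Ker(A'\to A)$ is zero, and we know that $J\cap B=0$. As $A'$ is torsion-free
over $R_0$, we may tensor everything with $F_0$; we keep the same notation. Put
$$D=\bigoplus_{n\in N/Z}Fn\subset A',\qquad D_i=\bigoplus_{n\in N_i/Z}Fn.$$
The field $F$ is central in $D$, and $N\to D^\times$ is injective.

\medskip
{\bf Claim.} $D$ is a simple ring with center $F$.
\medskip

The support of a central element is a finite conjugation-invariant subset of the
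torsion-free nilpotent group $N/Z$. So it lies in the center $N_2/Z$. If
$n\in N_2\smallsetminus Z$, conjugation by a suitable element of $N$ multiplies
$n$ by a scalar in $Z\smallsetminus\{1\}$. Hence the center of $D$ is $F$.

We show by induction on $i$ that an ideal $\mathfrak a$ of $D$ with
$\mathfrak a\cap D_i\ne0$ is the whole of $D$. For $i=1$ we have $D_1=F$. Take
$0\ne\alpha=\sum_{j=1}^r\alpha_jt_j$ in $\mathfrak a\cap D_{i+1}$, with
$\alpha_j\in D_i$, with the $t_j\in N_{i+1}$ distinct modulo $N_i$, and with $r$
minimal. We may assume $t_1=1$. The first coefficients of the elements of
$\mathfrak a\cap\sum_jD_it_j$ form a non-zero ideal $\mathfrak c$ of $D_i$. It is
stable under $N$, since $N_{i+1}/N_i$ is central in $N/N_i$. By induction
$\mathfrak cD=D$, and hence $\mathfrak c=D_i$. So we may assume $\alpha_1=1$. For
$n\in N$, the element $n\alpha n^{-1}-\alpha$ has fewer than $r$ terms and
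therefore vanishes. Thus $\alpha$ is central, hence a unit. This proves the
Claim.

Put $E=\bigoplus_{n\in N/Z}Bn=B\otimes_FD$. By the Claim, every ideal of $E$ is
generated by its intersection with $B$. Hence $J\cap E=0$.

Now $A'=\bigoplus_{t\in G/\Delta N}Et$. As a $D$-bimodule, $Et$ is a direct sum
of copies of the simple bimodule $Dt$. Suppose $Dt\cong Dt'$, and put
$g=t't^{-1}$. Then $D\cong Dg$. The image of $1$ is an element $ug$ which
commutes with $D$, where $u\in D$ has a left inverse. The group $N/Z$ is
orderable, so comparison of highest and lowest terms shows that $u=\lambda n$
with $\lambda\in F^\times$ and $n\in N$. Thus $ng$ centralizes $N$, and
$g\in\Delta N$. It follows that the $Et$ are the distinct isotypic components of
$A'$. Therefore $J=\bigoplus_t(J\cap Et)=\bigoplus_t(J\cap E)t=0$.
\end{proof}

\begin{para}\label{quotend}
By \ref{control}, the algebra $A$ satisfies ({\bf N}) over $R_0$, with the group
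$G/\Delta$. By \ref{trace} and \ref{T} (i), it satisfies ({\bf T}) over $R$. This
completes the proof of \ref{quot}.
\end{para}

\section{Convergence, relation to polynomial growth}\label{s7}

In this section $\ell$ denotes an arbitrary prime. For a group $G$, let
$G_{\rm rf}$ be its quotient by the intersection of all subgroups of finite
index.

\begin{thm}\label{conv}
For a finitely generated group $G$, the following conditions are equivalent.

(i) $\zeta_{\Z[G]}(s)$ converges for $\mathrm{Re}(s)\gg0$.

(ii) There is $c$ such that $a(\F_p[G])\le p^c$ for all primes $p$.

(iii) $G_{\rm rf}$ is virtually nilpotent.
\end{thm}

The implication (i) $\Rightarrow$ (ii) follows from \eqref{logz}. The implication
(iii) $\Rightarrow$ (i) follows from \ref{grp}, since $G$ and $G_{\rm rf}$ have
the same finite modules. The proof of (ii) $\Rightarrow$ (iii) will be completed
in \ref{convend}.

\begin{para}\label{known}
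We use the following known theorems.

(a) (Linnik \cite{Li}.) There is a constant $c_0$ such that for each $n\ge2$ some
prime $p\equiv1\bmod n$ satisfies $p\le n^{c_0}$.

(b) (Groves \cite{Gv}; see Breuillard \cite{Br}, Sections 4 and 5.) Let $G$ be
finitely generated and solvable, but not virtually nilpotent. Then a subgroup of
finite index in $G$ has a homomorphism to the affine group
$\Aff(F)=F\rtimes F^\times$ of some field $F$, whose image is not virtually
nilpotent.

(c) (Siegel, Mahler; see \cite{La}, Chapter 8.) The equation $u+v=2$ has finitely
many solutions in a finitely generated multiplicative subgroup of a number field.

(d) (Feit--Thompson and the classification; see \cite{GLS}.) A finite non-abelian
simple group has even order, and its outer automorphism group is solvable of
derived length at most $3$.

(e) (Dixon \cite{Di}; Zassenhaus, see \cite{Su}.) A solvable permutation group of
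degree $m$ has order at most $3^m$. A solvable linear group of degree $n$ over a
field has derived length bounded in terms of $n$.

(f) (Lubotzky--Mann, Lazard; see \cite{DDMS}, Chapters 3 and 7.) If the open
normal subgroups of a pro-$\ell$ group have a bounded number of generators, then
the group embeds in some $GL_n(\Z_\ell)$.

(g) (P.~Hall; \cite{Ro}, 5.2.10.) If $D$ is a nilpotent normal subgroup of $H$
and $H/[D,D]$ is nilpotent, then $H$ is nilpotent.
\end{para}

\begin{para}\label{P}
Say that a finitely generated group satisfies ({\bf P}) if \ref{conv} (ii) holds.
By \ref{fincount}, for a finite group $Q$ the number $a(\F_p[Q])=|Y(Q)|/|Q|$ is
the number of conjugacy classes which are stable under the $p$-th power map. The
number $a(\F_p[G])$ is the supremum of these numbers over the finite quotients
$Q$ of $G$.

Clearly ({\bf P}) passes to quotients. If $H\subset G$ has finite index, the
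inclusions $Y(H/K)\subset Y(G/K)$ give $a(\F_p[H])\le[G:H]\,a(\F_p[G])$. So
({\bf P}) passes to subgroups of finite index.

Let $k_n(Q)$ be the number of conjugacy classes of elements $g\in Q$ with
$g^n=1$. If $p\equiv1\bmod n$, then $k_n(Q)\le a(\F_p[Q])$. By (a), if $G$
satisfies ({\bf P}) there is an integer $b\ge1$ such that
\begin{equation}\label{kn}
k_n(Q)\le n^b\quad\text{for all $n\ge1$ and all finite quotients $Q$ of $G$.}
\end{equation}
\end{para}

\begin{prop}\label{solv}
A solvable group satisfying ({\bf P}) is virtually nilpotent.
\end{prop}

\begin{proof}
By (b), it suffices to consider a finitely generated subgroup $H\subset\Aff(F)$
which is not virtually nilpotent, and to find a prime $p$ with
$a(\F_p[H])=\infty$. Such a group contains a translation by some $v\ne0$, and an
element $x$ whose linear part $t$ is not a root of unity. Choose a finitely
generated subring $R\subset F$ with $H\subset\Aff(R)$ and $v\in R^\times$. Let
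$R_0$ be the subring generated by $t^{\pm1}$. Then $H$ contains the translations
by all elements of $R_0v$.

\medskip
{\bf Claim.} There are a prime $p$ and maximal ideals $\m_1,\m_2,\dots$ of $R$,
with distinct intersections with $R_0$, such that $p$ is congruent to a power of
$t$ modulo each $\m_i$.
\medskip

Suppose that $F$ has characteristic $\ell>0$. Then $t$ is transcendental, and the
image of $\Spec(R)\to\Spec(R_0)$ contains all but finitely many closed points.
Any prime $p\equiv1\bmod\ell$ will do.

Suppose that $F$ has characteristic $0$. There is a homomorphism from $R$ to a
number field under which $t$ does not become a root of unity. For transcendental
$t$ this follows from Chevalley's theorem, and for algebraic $t$ any homomorphism
to $\bar\Q$ has this property. By (c), infinitely many primes of this number
field divide at least one of the numbers $2-t^j$. Discard those at which the
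image of $R$ is not integral, and keep one in each residue characteristic. Their
inverse images in $R$ prove the Claim, with $p=2$.

Let $Q$ be the image of $H$ in the finite group $\prod_{i=1}^r\Aff(R/\m_i)$. The
ideals $\m_i\cap R_0$ are distinct maximal ideals. So there are $c_i\in R_0$ with
$c_i\equiv\delta_{ij}\bmod\m_j$ for $1\le i,j\le r$. The translation by $c_iv$ is
non-trivial exactly in the $i$-th factor, and a power of $x$ conjugates it to its
$p$-th power in $Q$. These translations are pairwise non-conjugate. Hence
$a(\F_p[H])\ge r$ for every $r$.
\end{proof}

\begin{prop}\label{prosolv}
If $G$ satisfies ({\bf P}), it has a subgroup of finite index all of whose finite
quotients are solvable.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of centralizers in $G$ of the non-abelian chief
factors of its finite quotients. It suffices to show that $\mathcal N$ is finite.
Indeed, the intersection of its members then has finite index, and has solvable
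image in every finite quotient of $G$.

For $K\in\mathcal N$, the group $G/K$ has a unique minimal normal subgroup
$M_K\cong T^m$, where $T$ is non-abelian simple, and the centralizer of $M_K$ is
trivial. Elements of order $2$ in $T^m$ with different numbers of non-trivial
coordinates are not conjugate. So $m\le2^b$ by (d) and \eqref{kn}.

Let $G_1$ be the intersection of the kernels of all homomorphisms from $G$ to the
symmetric group of degree $2^b$. It has finite index, and its image in $G/K$ lies
in $\Aut(T)^m$. By (d), the third derived subgroup $G_2$ of $G_1$ maps into
$M_K$. If $G_1\not\subset K$, the image of $G_1$ contains the perfect group
$M_K$, and so $G_2$ maps onto $M_K$.

Only finitely many $K$ contain $G_1$. Let $K_1,\dots,K_r$ be distinct members of
$\mathcal N$ which do not, and put $Q=G/\bigcap_iK_i$. The image of $G_2$ in $Q$
is a subdirect product of non-abelian simple groups, hence a direct product of
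such groups. Being normal, it is a direct product of minimal normal subgroups of
$Q$. For each $i$, one of these maps isomorphically onto $M_{K_i}$, and so has
centralizer $K_i$ in $G$. Thus there are at least $r$ of them. Each contains an
element of order $2$, so $r\le k_2(Q)\le2^b$.
\end{proof}

The next lemma belongs to the classical theory of solvable linear groups
(cf.\ \cite{Su}). We include the proof.

\begin{lem}\label{prim}
Let $H\subset GL(W)$ be a finite solvable irreducible primitive linear group over
$\F_\ell$, and let $U$ be a maximal abelian normal subgroup. Then $U$ spans a
field $E\subset\End(W)$. Put $|E|=\ell^a$, $e=\dim_EW$ and $C=C_H(U)$. Then $H/C$
is cyclic of order dividing $a$, and
$$|C/U|\le\beta(e):=e^{2+4\log_2e}.$$
\end{lem}

\begin{proof}
By Clifford's theorem and primitivity, $W$ is isotypic as a $U$-module. So $E$ is
a field, $U$ is cyclic, and $H/C$ embeds in the Galois group of $E$.

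Let $D/U$ be maximal among the abelian normal subgroups of $H/U$ contained in
$C/U$. The center of $D$ is $U$, by the maximality of $U$. So the commutator
pairing gives an isomorphism $D/U\to\Hom(D/U,U)$. Representatives of $D/U$ are
therefore eigenvectors in $\End_E(W)$ for distinct characters of $D$, acting by
conjugation. Hence $|D/U|\le e^2$.

We have $C_C(D)=U$. Otherwise $C_C(D)/U$ would contain a non-trivial abelian
normal subgroup $D'/U$ of $H/U$, and the maximality of $D$ would force
$D'\subset D\cap C_C(D)=U$. An element of $C$ acting trivially on $D/U$ acts on
$D$ through an element of $\Hom(D/U,U)$, and so belongs to $DC_C(D)=D$. Thus
$C/D$ embeds in $\Aut(D/U)$, which has order at most $(e^2)^{2\log_2e}$.
\end{proof}

\begin{prop}\label{chief}
For each $b$ there is an integer $\delta$ with the following property. Let
$Q\subset GL(M)$ be a finite solvable irreducible linear group over $\F_\ell$.
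Assume that $Q$ has at most $\ell^b$ orbits on $M$, and that $k_n(Q)\le n^b$ for
all $n$. Then $Q$ has derived length at most $\delta$.
\end{prop}

\begin{proof}
Choose a system of imprimitivity $M=W_1\oplus\dots\oplus W_m$ with $m$ maximal.
The stabilizer of $W=W_1$ induces a primitive irreducible group $H$ on $W$. The
group $Q$ embeds in $H\wr P$, where $P$ is a solvable permutation group of degree
$m$. Use the notation of \ref{prim}. It suffices to bound $e$ and $m$ in terms of
$b$.

If an element of $Q$ maps a non-zero vector of $W$ into $W$, it stabilizes $W$.
So $H$ has at most $\ell^b$ orbits on $W$. Therefore
$$\ell^{ae}\le\ell^b|H|\le\ell^b\cdot\ell^aa\beta(e)\le\ell^{b+2a}\beta(e).$$
For $e\ge b+2$ this gives $2^{e-b-2}\le\beta(e)$. So $e$ is bounded, and
$\beta(e)\le\beta_0$ for some $\beta_0\geq 1$ depending only on $b$.

The abelian normal subgroup $U'=Q\cap U^m$ has exponent dividing $\ell^a-1$. By
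(e), its index in $Q$ is at most $j=(3a\beta_0)^m$. It contains at least $|U'|/j$
conjugacy classes of $Q$, and so $|U'|\le j\ell^{ab}$. It follows that
$$\ell^{am}\le|M|\le\ell^b|Q|\le\ell^{2ab}j^2.$$
If $\ell\ge(6\beta_0)^4$, then $j^2\le\ell^{am/2}$, and hence $m\le4b$. For
smaller $\ell$, note that the number of non-zero components of a vector is
constant on each orbit. This gives $m<\ell^b<(6\beta_0)^{4b}$.
\end{proof}

\begin{prop}\label{pronil}
Assume that $G$ satisfies ({\bf P}) and that all its finite quotients are
nilpotent. Then $G_{\rm rf}$ is solvable.
\end{prop}

\begin{proof}
Let $G_\ell$ be the pro-$\ell$ completion of $G$, and let $\Gamma_\ell$ be the
image of $G$ in it. Then $G_{\rm rf}$ embeds in $\prod_\ell\Gamma_\ell$.

Let $K$ be an open normal subgroup of $G_\ell$. Let $\Phi(K)$ be its Frattini
subgroup, and let $d=\dim K/\Phi(K)$ be its minimal number of generators. The
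finite $\ell$-group $G_\ell/\Phi(K)$ preserves a complete flag in $K/\Phi(K)$. So
this subgroup contains at least $d+1$ conjugacy classes, and $d<\ell^b$ by
\eqref{kn}. By (f), we have $\Gamma_\ell\subset GL_n(R)$ for some $n$ and some
finitely generated domain $R$. Hence $\Gamma_\ell$ embeds in the product of the
finite groups $GL_n(R/\m)$. Its image in each of them is nilpotent. By (e),
$\Gamma_\ell$ is solvable.

By \eqref{bounds}, the nilpotent quotients of $G$ have Hirsch length at most $c$.
So some factor $\gamma_i(G)/\gamma_{i+1}(G)$ of the lower central series is
finite. If $\ell$ does not divide its order, then $\gamma_i=\gamma_{i+1}$ in
every finite $\ell$-quotient of $G$, and so $\gamma_i(\Gamma_\ell)=1$. Thus the
derived lengths of all the $\Gamma_\ell$ are bounded.
\end{proof}

\begin{para}\label{convend}
We complete the proof of \ref{conv}. Let $G$ satisfy ({\bf P}). We may replace
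$G$ by a subgroup of finite index. By \ref{prosolv}, we assume that all its
finite quotients are solvable. Choose $b$ as in \eqref{kn}, and $\delta$ as in
\ref{chief}.

Let $M$ be a chief factor of a finite quotient of $G$. It is an elementary
abelian $\ell$-group for some $\ell$. The orbits of $G$ on $M$ are conjugacy
classes of elements of order dividing $\ell$ in a finite quotient. So
\ref{chief} applies to $Q=G/C_G(M)$. Therefore the $\delta$-th derived subgroup
$D$ of $G$ centralizes every chief factor of every finite quotient. Its image in
each finite quotient is then nilpotent.

By \ref{solv}, the solvable group $G/[D,D]$ is virtually nilpotent. The product
of two nilpotent normal subgroups is nilpotent. So there is a normal subgroup
$G_1\supset D$ of finite index such that $G_1/[D,D]$ is nilpotent. By (g), the
image of $G_1$ in every finite quotient of $G$ is nilpotent. Hence all finite
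quotients of $G_1$ are nilpotent. By \ref{pronil} and \ref{solv}, the group
$(G_1)_{\rm rf}$ is virtually nilpotent. It has finite index in $G_{\rm rf}$, and
this proves \ref{conv}.
\end{para}

\begin{rem}
A single characteristic does not suffice in \ref{conv}. The group
$G=(\Z/p\Z)\wr\Z$ is residually finite and is not virtually nilpotent. Its base
group acts trivially on every finite simple module in characteristic $p$. So
$\zeta_{\F_p[G]}(s)=\zeta_{\F_p[\Z]}(s)$ is rational, although $\zeta_{\Z[G]}(s)$
diverges.
\end{rem}

\end{document}
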